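\documentclass[a4paper,10pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Certified Active Search on Parameter Space:\\ Near-Optimal Coverage with Bounded Waste\\ and a 95 GeV Scalar in the ($B-L$)SSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Testing a New Physics (NP) model against collider anomalies calls for many well spread parameter points that pass all constraints, while every trial point is expensive. The b-CASTOR active search does this with a high measured efficiency, but it can miss parts of the allowed region and has no bound on the calls that it wastes. We introduce a batched search, called b-CAPS, for which both properties can be proved. For non-degenerate constraints of Mat\'ern smoothness $\nu>1$ with a known norm bound, its total number of wasted calls is bounded independently of the budget and batch size, in any dimension. At every stage its points cover the whole allowed region to within a factor, arbitrarily close to 2, of the best design of the same size. We show that the bound on the waste has the optimal order and that the condition $\nu>1$ is necessary. A variant needs no norm bound and tolerates failed evaluations. Finally, in the $(B-L)$ Supersymmetric Standard Model ($(B-L)$SSM), we derive a leading-order inequality that excludes a joint $1\sigma$ fit of the 95 GeV $b\bar b$ and $\tau^+\tau^-$ excesses over the whole space scanned with b-CASTOR. All results are analytic.}

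\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Searches for Higgs bosons beyond that of the Standard Model (SM) have left three mild excesses near 95 GeV, in the $\gamma\gamma$ and $\tau^+\tau^-$ channels at the Large Hadron Collider (LHC) and in the $b\bar b$ channel at the Large Electron-Positron (LEP) collider. To decide whether a Beyond the SM (BSM) scenario accounts for them, one has to map the \emph{satisfactory region} $\Sat$, the part of its parameter space where all observables take acceptable values. This region is usually small, and it may be disconnected or empty. Each point is tested by a chain of High Energy Physics (HEP) codes, the HEP-Stack, at a cost of minutes per call.

A good search should therefore have two properties. It should be \emph{efficient}, meaning that few calls are \emph{wasted} outside $\Sat$, and \emph{diverse}, meaning that no part of $\Sat$ is left far from a sampled point. These pull in opposite directions, since new parts of $\Sat$ are found by making calls that may fail.

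Many Machine Learning (ML) scanners now address this task, see \cite{bsmart,flows} for recent examples. Our starting point is b-CASTOR, due to Diaz, Cerro, Dasmahapatra and Moretti \cite{castor,hepaid}. It is a batched form of Constraint Active Search (CAS) \cite{cas}, which combines Gaussian Process (GP) surrogates with the Expected Coverage Improvement (ECI) policy. It reached an efficiency of about 95\% on a 2D test function and about 50\% in the $(B-L)$SSM, far above Markov-Chain Monte Carlo sampling. However, one of the runs displayed in \cite{castor} misses a piece of $\Sat$, and the search for all three excesses ended without finding a point or showing that none exists. Ref.~\cite{cas} gives a guarantee on the fill distance of sequential ECI, and the recent MOC-CAS method \cite{moc} empirically improves coverage in the space of observables. To our knowledge, no method of this family comes with a bound on the wasted calls.

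Neighbouring fields control one of the two properties at a time. Greedy packing covers a \emph{known} set to within a factor 2 of the optimum \cite{gonzalez,pz}. Level set estimation locates an unknown set \cite{gotovos,bachoc}, but it keeps querying on both sides of the boundary as the accuracy increases. Safe exploration avoids failures, but it needs a safe seed and only finds what can be reached from it \cite{sui}. Lenient regret bounds limit the number of clearly bad calls in GP optimisation, with no requirement of coverage \cite{cai}. Adaptive rejection sampling gives exact samples from a H\"older density, with a rejection count that is in general a power of the budget \cite{achdou}.

This work shows that the two properties can be had together. We develop b-CAPS (\textbf{b}atched \textbf{C}ertified \textbf{A}ctive \textbf{P}acking \textbf{S}earch), which attains on the \emph{unknown} region $\Sat$ the coverage guarantee of relaxed greedy packing on a known one, while wasting only \emph{finitely many} calls over an infinite run. The mechanism is simple. Once the satisfactory points have spacing $r$, they determine the observables near $\Sat$ with an error of order $r^\nu$. The next point need only be placed to within a fraction of $r$, so it can be moved inwards to gain a margin of order $r$. If $\nu>1$, the margin eventually exceeds the error and every further call is known in advance to succeed.

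We borrow inner and outer confidence regions from \cite{gotovos,sui}, relaxed greedy packing from \cite{pz} and variance updates within a batch from \cite{desautels}. Our contributions are the rule that switches between filling and exploring, the resulting guarantees (Theorems \ref{th:main} and \ref{th:robust}) and the corresponding lower bounds (Theorem \ref{th:lower}). We also revisit the two case studies of \cite{castor}. We prove that the test function meets our hypotheses, and we explain the null result in the $(B-L)$SSM at leading order. No numerical experiments are reported.

The paper is laid out as follows. Section \ref{sec:model} recalls the physics case and Section \ref{sec:as} formulates the search. Sections \ref{sec:results} and \ref{sec:concl} contain the results and conclusions. Three auxiliary proofs are collected in the appendix.

\section{Higgs Bosons in the $(B-L)$SSM}\label{sec:model}

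\subsection{Experimental Searches}

We use the signal strengths adopted in \cite{castor}, i.e., production cross section times Branching Ratio (BR), normalised to a SM Higgs boson of the same mass:
\begin{equation}\label{eq:exp}
\mu_{\gamma\gamma}^{\rm exp}=0.27^{+0.10}_{-0.09},\qquad
\mu_{bb}^{\rm exp}=0.117\pm0.057,\qquad
\mu_{\tau\tau}^{\rm exp}=1.2\pm0.5 .
\end{equation}
Here, $\mu_{bb}$ refers to production with a $Z$ boson at LEP and the other two refer to gluon fusion at the LHC.

\subsection{The $(B-L)$SSM}

The model adds a gauged $U(1)_{B-L}$ to the minimal Supersymmetric SM, with coupling $g_{BL}$ and mixing coupling $\tilde g$. Its two Higgs doublets have Vacuum Expectation Values (VEVs) $(v_1,v_2)=v(\cos\beta,\sin\beta)$, with $v=246$ GeV, and its two singlets have VEVs $v'_{1,2}$. In the basis of the two doublets followed by the two singlets, the CP-even mass matrix \cite{castor,zhang} can be arranged as a sum of positive semi-definite terms,
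\begin{equation}\label{eq:mass}
\mathcal M^2=m_A^2\,\mathbf e\mathbf e^T+\mathcal N,\qquad
\mathcal N=\frac{g_1^2+g_2^2}{4}\,\mathbf a\mathbf a^T+\mathbf b\mathbf b^T+m_{A'}^2\,\mathbf e'\mathbf e'^T+\delta\,\mathbf n\mathbf n^T,
\end{equation}
where
\begin{gather*}
\mathbf e=(\sin\beta,-\cos\beta,0,0)^T,\qquad \mathbf a=(v_1,-v_2,0,0)^T,\qquad \mathbf n=(0,1,0,0)^T,\\
\mathbf b=(\tilde g v_1/2,\,-\tilde g v_2/2,\,g_{BL}v_1',\,-g_{BL}v_2')^T
\end{gather*}
and $\mathbf e'$ is a unit vector in the singlet plane. The CP-odd masses are $m_A$ and $m_{A'}$, with $m_A^2=B_\mu(\tan\beta+\cot\beta)$, and $\delta\ge0$ is the leading top-stop correction.

The scan of \cite{castor} varies eight parameters, including $1\le\tan\beta\le60$ and $10^5\le B_\mu/{\rm GeV}^2\le10^7$. It requires a scalar $h'$ with mass $95\pm5$ GeV, a SM-like state at $125\pm5$ GeV, agreement with Higgs data and one or more of the windows in eq.~\eqref{eq:exp}. This is the type of problem that we now formalise.

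\section{Active Search Formulation}\label{sec:as}

We rescale the search space to $\X=[0,1]^d$ and write each constraint as $f_j(x)\ge0$, $j=1,\dots,m$. Each \emph{margin} $f_j$ is the signed difference between an observable and a threshold, so a window gives two margins. One call returns all margins at one point, without noise. Thus,
\begin{equation}
\Sat=\{x\in\X: F(x)\ge0\},\qquad F=\min_j f_j .
\end{equation}
We write $\Nb_r(x)$ for the closed Euclidean ball of radius $r$ about $x$. Diversity is measured by the \emph{fill distance} of a finite set $P$, to be compared with its best possible value,
\begin{equation}
h(P)=\max_{x\in\Sat}\dist(x,P),\qquad h_n^*=\inf_{P\subset\mathbb R^d,\ |P|=n}h(P),
\end{equation}
where $\dist(x,\emptyset)=\infty$. For $r>h(P)$ the balls of radius $r$ about $P$ cover all of $\Sat$, so the covered volume that ECI seeks to increase is then maximal.

Let $k$ be a fixed Mat\'ern kernel of smoothness $\nu$, with $k(x,x)=1$. Its Reproducing Kernel Hilbert Space (RKHS) $\W$ is the Sobolev space $H^{\nu+d/2}(\mathbb R^d)$, with an equivalent norm $\|\cdot\|$ \cite{wendland,kanagawa}. Except in Section \ref{sec:lower}, we take $\nu>1$ and not an integer, which includes the customary values $3/2$ and $5/2$.

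\begin{assumption}[Smoothness]\label{as:smooth}
Each $f_j$ is the restriction to $\X$ of a function in $\W$ of norm at most $B$, where $B$ is known.
\end{assumption}

\begin{assumption}[Non-degeneracy]\label{as:reg}
There are $a\in(0,1)$ and $\kappa,\ell>0$, unknown to the search, with the following property. If $x\in\X$, $F(x)\ge-\kappa\ell$ and $0<t\le\ell$, then $\X\cap\Nb_t(x)$ contains a ball of radius $at$ on which
\begin{equation}
F\ge\min\{F(x),0\}+\kappa t .
\end{equation}
\end{assumption}

The region $\Sat$ may be empty or disconnected, have corners and meet the faces of $\X$. Assumption \ref{as:reg} rules out features such as isolated satisfactory points, and it follows from the Mangasarian--Fromovitz condition of constrained optimisation \cite{mf}:
\begin{itemize}
\item[(MF)] At each $x\in\Sat$ there is a unit vector $v$ that points strictly inwards from every facet of $\X$ containing $x$ and satisfies $v\cdot\nabla f_j(x)>0$ whenever $f_j(x)=0$.
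\end{itemize}

\begin{proposition}\label{pr:mf}
For continuously differentiable margins, (MF) implies Assumption \ref{as:reg}. For $C^\infty$ margins, (MF) holds for almost every choice of thresholds.
\end{proposition}

\noindent The proof is in Appendix \ref{app:mf}.

\subsection{Search Policy}

\subsubsection{Certified Packing}

At each iteration, the surrogate of Section \ref{sec:gp} provides an uncertainty $\sigma(x)$ and compact sets $I\subseteq\Sat\subseteq U$. Points of $I$ are certain to be satisfactory, while points outside $U$ are certain not to be. We keep a set $P\subset\Sat$ of \emph{certified} points and, for a fixed $\theta\in(0,1)$, define
\begin{equation}\label{eq:A}
\rho(P)=\max_{x\in U}\dist(x,P),\qquad A(P)=\{x\in U:\dist(x,P)\ge\theta\rho(P)\},
\end{equation}
with $A(\emptyset)=U$. Then $\rho(P)$ is an upper bound on $h(P)$ that is available during the search, and $A(P)$ contains the candidates that would nearly fill the largest possible gap.

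The policy takes a point of $A(P)\cap I$ whenever one exists. Otherwise, it makes an \emph{exploratory} call at an uncertain point of $A(P)$. No radius or radius schedule has to be tuned. The choice within $A(P)\cap I$ is free, so it can be left to ECI or to any other preference of the user.

\subsubsection{Batch Evaluation}

Let $q$ be the largest allowed batch size. The sets $I$ and $U$ are frozen while a batch is assembled. In a \emph{filling} iteration, each chosen point joins $P$ at once, because it is known to be satisfactory, and it thereby repels the rest of the batch. In an \emph{exploratory} iteration, we condition $\sigma$ on the points already in the batch, which is possible because a GP variance does not depend on the observed values \cite{desautels}. Exploratory points never join $P$, even if they prove satisfactory.

\subsection{Surrogate Models}\label{sec:gp}

Each margin is modelled by a zero-mean GP with kernel $k$. Given the evaluated points $\D$, let $K$ be their kernel matrix and $\mathbf k(x)=(k(x,x'))_{x'\in\D}$. The posterior means and variance are
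\begin{equation}
\hat f_j(x)=\mathbf k(x)^TK^{-1}f_j(\D),\qquad \sigma^2(x)=\sigma^2(x\mid\D)=1-\mathbf k(x)^TK^{-1}\mathbf k(x).
\end{equation}
We use two standard facts \cite{wendland,kanagawa}:
\begin{equation}\label{eq:power}
|f_j(x)-\hat f_j(x)|\le\|f_j\|\,\sigma(x),\qquad
\sigma(x)=\sup\{|\varphi(x)|:\|\varphi\|\le1,\ \varphi=0\text{ on }\D\}.
\end{equation}
In particular, adding data cannot increase $\sigma$. With $\hat F=\min_j\hat f_j$, we set
\begin{equation}\label{eq:IU}
I=\{x\in\X:\hat F(x)\ge B\sigma(x)\},\qquad U=\{x\in\X:\hat F(x)\ge-B\sigma(x)\}.
\end{equation}
Assumption \ref{as:smooth} gives $|F-\hat F|\le B\sigma$. Hence $I\subseteq\Sat\subseteq U$ and
\begin{equation}\label{eq:impl}
x\in U\ \Rightarrow\ F(x)\ge-2B\sigma(x),\qquad\qquad F(x)\ge2B\sigma(x)\ \Rightarrow\ x\in I .
\end{equation}

\subsection{b-CAPS}

Algorithm \ref{alg} puts these components together. We measure cost in calls to the HEP-Stack and treat operations on the surrogate, including maximisations, as exact.

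\begin{algorithm}
\small
\caption{b-CAPS}\label{alg}
\begin{algorithmic}[1]
\STATE Choose $B$, $\theta$ and $q$. Set $\D=P=\emptyset$.
\LOOP
\STATE Compute $I$ and $U$ from $\D$ using eq.~\eqref{eq:IU}. If $U=\emptyset$, stop and report that $\Sat$ is empty.
\STATE Start an empty batch $\mathbf X^*$.
\WHILE{$|\mathbf X^*|<q$ and $A(P)\cap I\ne\emptyset$}
\STATE Add any point of $A(P)\cap I$ to both $\mathbf X^*$ and $P$. \hfill(filling)
\ENDWHILE
\IF{$\mathbf X^*=\emptyset$}
\STATE Set $s=\max_{x\in A(P)}\sigma(x\mid\D)$.
\WHILE{$|\mathbf X^*|<q$ and some $x\in A(P)$ has $\sigma(x\mid\D\cup\mathbf X^*)\ge s/2$}
\STATE Add such an $x$ to $\mathbf X^*$. \hfill(exploring)
\ENDWHILE
\ENDIF
\STATE Run the HEP-Stack on $\mathbf X^*$ in parallel and add these points to $\D$.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\subsection{Benchmark Algorithm}

In b-CASTOR, each batch is drawn from the $N_{\rm TPE}$ trials of a Tree-structured Parzen Estimator (TPE) run, with weights $({\rm rank})^{-\beta_{\rm p}}$ for a fixed $\beta_{\rm p}\ge0$. Suppose, as is usual, that each TPE run starts with a uniformly random trial. Whatever its rank, that trial is drawn with probability at least $N_{\rm TPE}^{-1-\beta_{\rm p}}$. The expected waste per iteration is then at least $(1-\Vol\Sat)\,N_{\rm TPE}^{-1-\beta_{\rm p}}$. This number is small, but it shows that the expected waste of b-CASTOR, at fixed hyper-parameters, grows linearly with the budget.

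\section{Results}\label{sec:results}

Below, $c$ and $C$, with or without subscripts, are positive constants that depend only on $d$, $k$, $a$ and $\theta$. They do not depend on $m$ or $q$.

\subsection{Sample Efficiency and Diversity}

The difficulty of a problem is described by
\begin{equation}\label{eq:eps}
\varepsilon=\min\left\{\frac{\kappa\ell}{B},\ \Big(\frac{\kappa}{B}\Big)^{\nu/(\nu-1)}\right\}.
\end{equation}
For a finer description, let $N(\eta)$ be the least number of balls of radius $\eta^{1/\nu}$ that cover the borderline set $Z(\eta)=\{x\in\X:|F(x)|\le B\eta\}$.

\begin{theorem}\label{th:main}
Under Assumptions \ref{as:smooth} and \ref{as:reg}, every run of Algorithm \ref{alg} has the following properties.
\begin{enumerate}
\item[(a)] The total number $R$ of exploratory calls satisfies both
\begin{equation}\label{eq:R}
R\le C\varepsilon^{-d/\nu}\qquad\text{and}\qquad R\le C\sum_\eta N(\eta)\log\frac8\eta ,
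\end{equation}
where the sum is over $\eta\in\{4,2,1,\frac12,\dots\}$ with $\eta\ge c\varepsilon$. All other calls are satisfactory, so the efficiency after $T$ calls is at least $1-R/T$.
\item[(b)] If $\Sat\ne\emptyset$, then for every $n\ge1$ the first $n$ certified points $P_n$ are at mutual distances of at least $\theta h(P_n)$, and
\begin{equation}\label{eq:cover}
h(P_n)\le\frac2\theta\,h_n^* .
\end{equation}
After $T>R$ calls, the satisfactory points thus have fill distance at most $(2/\theta)h^*_{T-R}$.
\item[(c)] The first $T\ge3$ calls take at most $T/q+\log_\nu\log T+O(1)$ iterations, where the last term depends on neither $T$ nor $q$.
\item[(d)] If $\Sat=\emptyset$, the search stops and reports this after at most $C(B/\gamma)^{d/\nu}$ calls, where $\gamma=-\max_\X F$.
\end{enumerate}
\end{theorem}

The proof uses three lemmas. The first says that the policy explores only if the uncertainty is large compared with the current gap. Note that $\rho(P)>0$ always holds, because either $P$ is empty or $\Sat$ contains a ball.

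\begin{lemma}\label{le:switch}
Let $U\neq\emptyset$ and let $P\subset\Sat$ be finite, not necessarily evaluated yet. If $A(P)\cap I=\emptyset$, then
\begin{equation}\label{eq:switch}
s=\max_{A(P)}\sigma\ \ge\ \frac{\kappa t}{4B},\qquad t=\min\{(1-\theta)\rho(P),\,\ell\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $4Bs<\kappa t$. Take $x\in U$ with $\dist(x,P)=\rho(P)$. Then $x\in A(P)$, so eq.~\eqref{eq:impl} gives $F(x)\ge-2Bs\ge-\kappa\ell$. Assumption \ref{as:reg} provides $z\in\X$ with $|z-x|\le t$ and
\[
F(z)\ge\kappa t-2Bs>2Bs .
\]
Hence $z\in\Sat\subseteq U$. Also $\dist(z,P)\ge\rho(P)-t\ge\theta\rho(P)$, so $z\in A(P)$ and $\sigma(z)\le s$. Eq.~\eqref{eq:impl} now gives $z\in I$, a contradiction.
\end{proof}

The second lemma says that satisfactory points alone make the surrogate accurate, including just outside $\Sat$. The third limits the number of uncertain calls. Both are estimates of a kind familiar in kernel approximation \cite{wendland,santin,wenzel}, and we prove the forms needed here in Appendices \ref{app:local} and \ref{app:count}.

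\begin{lemma}\label{le:local}
There are $c_1\le1$ and $C_1$ such that, if $\emptyset\ne P\subseteq\D\cap\Sat$ and $h(P)\le r\le c_1\ell$, then $\sigma(x)\le C_1r^\nu$ for every $x$ with $\dist(x,P)\le r$.
\end{lemma}

\begin{lemma}\label{le:count}
Let $0<\eta\le1$ and let $x_1,\dots,x_n\in\X$ satisfy $\sigma(x_i\mid x_1,\dots,x_{i-1})\ge\eta$ for all $i$. Then $n\le C\eta^{-d/\nu}$. If the points lie in a union of $N$ balls of radius $(8\eta)^{1/\nu}$, then also $n\le CN\log(2/\eta)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
(a) Filling calls lie in $I\subseteq\Sat$. Consider an exploratory iteration, in which $P\subseteq\D$, and write $\rho=\rho(P)$. If $\rho\le c_1\ell$, Lemma \ref{le:local} with $r=\rho$ applies to all of $U$. Together with Lemma \ref{le:switch}, it gives
\begin{equation}
\frac{\kappa(1-\theta)}{4B}\,\rho\ \le\ s\ \le\ C_1\rho^\nu .
\end{equation}
Since $\nu>1$, this forces $\rho\ge c(\kappa/B)^{1/(\nu-1)}$. In every case, therefore, $\rho\ge c\min\{\ell,(\kappa/B)^{1/(\nu-1)}\}$, and Lemma \ref{le:switch} yields $s\ge c\varepsilon$.

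Let $\tilde\sigma$ be the standard deviation at an exploratory point $x$, conditioned on all points selected before it. By construction $\tilde\sigma\ge s/2\ge c\varepsilon$. Conditioning on fewer points can only increase it, so Lemma \ref{le:count} applies to the exploratory points and to any subsequence of them. This proves the first bound.

For the second, $x\in U\setminus I$ and eq.~\eqref{eq:impl} give $|F(x)|\le2Bs\le4B\tilde\sigma$. Assign $x$ to the dyadic $\eta$ with $\eta/8<\tilde\sigma\le\eta/4$. Then $c\varepsilon\le\eta\le4$ and $x\in Z(\eta)$. By Lemma \ref{le:count} with threshold $\eta/8$, at most $CN(\eta)\log(8/\eta)$ points are assigned to $\eta$.

(b) Here $U$ is never empty and each iteration makes a call, so (a) shows that $P$ grows without bound. The rest is the packing argument of \cite{gonzalez,pz}. For $2\le i\le n$, the $i$-th certified point $p_i$ obeys
\begin{equation}\label{eq:sep}
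\dist(p_i,P_{i-1})\ge\theta\rho(P_{i-1})\ge\theta h(P_{i-1})\ge\theta h(P_n).
\end{equation}
Add to $P_n$ a point of $\Sat$ at distance $h(P_n)$ from it. This gives $n+1$ points of $\Sat$ at mutual distances of at least $\theta h(P_n)$. For any $n$ centres, two of these points share a nearest centre, so $h_n^*\ge\theta h(P_n)/2$.

(c) There are at most $R$ exploratory iterations and at most $T/q$ full batches. It remains to count the \emph{short} filling iterations, which end with fewer than $q$ points. Let one of them enlarge $P$ to $P'$. Its first point lies in $\Sat$ at distance at least $\theta\rho(P)$ from $P$, so $\rho(P)\le h(P)/\theta$. It ends because $A(P')\cap I=\emptyset$. If $h(P)\le\theta c_1\ell$, Lemma \ref{le:switch} for $P'$ and Lemma \ref{le:local} for $P$ give
\[
\kappa\min\{(1-\theta)\rho(P'),\ell\}\le4BC_1\big(h(P)/\theta\big)^\nu .
\]
For small $h(P)$ the right-hand side is below $\kappa\ell$. Hence there are $h_0,L>0$, independent of $q$ and $T$, such that $h(P)\le h_0$ implies $h(P')\le\rho(P')\le Lh(P)^\nu$. Decrease $h_0$ so that $L^{1/(\nu-1)}h_0\le e^{-1}$.

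By eq.~\eqref{eq:cover} and $h_n^*\to0$, only $O(1)$ filling iterations start with $h(P)>h_0$. Afterwards, $u=L^{1/(\nu-1)}h(P)$ never increases, and each short iteration replaces it by at most $u^\nu$. After $j$ of them, $u\le\exp(-\nu^j)$. On the other hand, comparing volumes gives $h(P)\ge c(\Vol\Sat/T)^{1/d}$ while $|P|\le T$. Thus $j\le\log_\nu\log T+O(1)$.

(d) All calls are exploratory, and eq.~\eqref{eq:impl} gives $\sigma\ge\gamma/(2B)$ on $U$. Lemma \ref{le:count} bounds the number of calls, and the loop can only end with $U=\emptyset$.
\end{proof}

Part (b) shows that no component of $\Sat$ is lost. If a component lies at distance $\Delta$ from the rest of $\Sat$, it contains a certified point as soon as $2h_n^*/\theta<\Delta$. Part (c) shows that, with large batches, $O(\log\log T)$ updates of the surrogate suffice. This is relevant because repeated training was identified in \cite{castor} as a limitation of b-CASTOR.

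\subsection{Unknown Norms and Non-physical Points}\label{sec:robust}

In practice $B$ may be unknown, and the spectrum generator may fail on a large part of $\X$. We now count a failed call as unsatisfactory and assume nothing away from $\Sat$.

Choose any non-decreasing integer function $\omega(T)\to\infty$. Let $z_1,z_2,\dots$ enumerate successively finer dyadic grids, so that its first $j$ terms come within $O(j^{-1/d})$ of every point of $\X$. After $T$ calls, let $j$ be the number of grid points used and $Q$ the set of satisfactory points found. Condition the GPs on $Q$ alone and form $I$ with $B_j=\log(j+2)$ in place of $B$. The variant then proceeds as follows.
\begin{itemize}
\item If $j<\omega(T)$, or if no point of $Q$ has $F>0$, evaluate $z_{j+1}$.
\item Otherwise, evaluate a batch of $q$ points, each being a point of $I$ farthest from $Q$ and the earlier members of the batch.
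\end{itemize}

\begin{theorem}\label{th:robust}
Let $\Sat$ be non-empty and compact. Suppose that the HEP-Stack returns $C^\infty$ margins on a neighbourhood of $\Sat$ and that (MF) holds. For each $\theta\in(0,1)$ there is $T_0$ such that at most $\omega(T)+T_0$ of the first $T$ calls of the variant are wasted. Whenever $n=T-\omega(T)-T_0\ge1$, the satisfactory calls have fill distance at most $(2/\theta)h_n^*$.
\end{theorem}

\begin{proof}
Take a smooth cut-off $0\le\chi\le1$, supported in the given neighbourhood and equal to 1 near $\Sat$. Replace each margin $f$ by $\chi f-(1-\chi)$, cut off outside $\X$. This changes neither $\Sat$ nor any value used by the search. The new margins lie in $\W$ and satisfy Assumption \ref{as:reg}, by Proposition \ref{pr:mf}.

Some grid point has $F>0$, so $j\le\omega(T)+O(1)$, and clearly $j\to\infty$. Assumption \ref{as:reg}, with $t$ a large multiple of $j^{-1/d}$, places a satisfactory grid point near every point of $\Sat$. Hence $h(Q)=O(j^{-1/d})$ and $B_jh(Q)^{\nu-1}\to0$. Eventually $B_j$ exceeds the norms of the margins, so that $I\subseteq\Sat$ and eq.~\eqref{eq:impl} holds with $B_j$. From then on, only grid points can be wasted.

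Consider a late batch, and let $Q'$ consist of $Q$ and fewer than $q$ pending points. Apply Assumption \ref{as:reg} with $t=h(Q)/2$ at a point of $\Sat$ farthest from $Q$. This gives a ball in $\Sat$ of radius $ah(Q)/2$, at distance at least $h(Q)/2$ from $Q$. It cannot be covered by fewer than $q$ balls whose radii are smaller by a factor $q^{1/d}$. Therefore $h(Q')\ge\frac a2q^{-1/d}h(Q)$.

Now apply Assumption \ref{as:reg} with $t=(1-\theta)h(Q')$ at a point of $\Sat$ farthest from $Q'$. We obtain $z\in\Sat$ with $\dist(z,Q')\ge\theta h(Q')$ and, for all sufficiently late batches,
\[
F(z)\ge\kappa(1-\theta)h(Q')\ge2B_jC_1h(Q)^\nu\ge2B_j\sigma(z),
\]
where the last step is Lemma \ref{le:local}. So $z\in I$, and the next batch point is at distance at least $\theta h(Q')$ from $Q'$. This holds for all but $\omega(T)+T_0$ calls, and the argument following eq.~\eqref{eq:sep} applies to them.
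\end{proof}

\subsection{Optimality}\label{sec:lower}

The factor $2/\theta$ is optimal as $\theta\to1$ in the following sense. The \emph{mesh ratio} of a design is its fill distance divided by half its smallest pairwise distance. Theorem \ref{th:main}(b) bounds it by $2/\theta$. By Theorem 1.1 of \cite{pz}, its limit superior is at least 2 for every nested sequence of designs in a compact set of positive volume, even a known one.

To bound the waste from below, a single margin $f$ suffices, and we allow any $\nu>0$. Call $f$ \emph{admissible} if it is $C^\infty$, satisfies (MF) and has $\|f\|\le B$. Call a search, possibly adaptive, batched and randomised, \emph{exhaustive} if its satisfactory calls are almost surely dense in $\Sat$ for every admissible $f$. This asks for much less than eq.~\eqref{eq:cover}.

\begin{theorem}\label{th:lower}
The following statements hold almost surely.
\begin{enumerate}
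\item[(a)] For $\nu>1$ there are admissible problems, with $a$ depending only on $d$ and with arbitrarily small $\varepsilon$, on which every exhaustive search wastes at least $c\varepsilon^{-d/\nu}$ calls.
\item[(b)] For $\nu\le1$ there is an admissible problem on which every exhaustive search wastes infinitely many calls.
\item[(c)] A search that is exhaustive for all $B$ simultaneously wastes infinitely many calls on every admissible problem with $\Sat\ne\X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the standard device of hiding a bump. Let $\psi(y)=\exp(1-1/(1-|y|^2))$ for $|y|<1$ and $\psi=0$ elsewhere, and put $\psi_{x,r}=\psi((\cdot-x)/r)$. Rescaling the Fourier transform gives $\|\psi_{x,r}\|\le C_2r^{-\nu}$ for $r\le1$. Set $c_2=1/(4C_2)$.

\emph{Claim.} Let $f$ be admissible with $\|f\|\le B/2$. Suppose that $\Nb_r(x)$ lies in the interior of $\X$, that $f<0$ on it and that $|f(x)|\le c_2Br^\nu$. Then an exhaustive search on $f$ almost surely makes a call in $\Nb_r(x)$.

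Indeed, for $c_2Br^\nu<u<2c_2Br^\nu$, the function $f_u=f+u\psi_{x,r}$ has norm at most $B$ and is positive at $x$. By Sard's theorem we can choose $u$ to be a regular value of $-f/\psi_{x,r}$ on the open ball. Then $\nabla f_u\ne0$ at the new zeros, so $f_u$ is admissible and the search on $f_u$ almost surely makes a call in the ball. With the same random seed, the runs on $f$ and $f_u$ coincide up to the first such call. This proves the claim. Disjoint balls of this kind account for distinct wasted calls.

(a) Let $x_0$ be the centre of $\X$ and, for small $\lambda$, take $f=cB\lambda^\nu(2\psi_{x_0,\lambda}-1)$ on $\X$. A small $c\le c_2$, independent of $\lambda$, ensures $\|f\|\le B/2$. Proposition \ref{pr:mf}, applied to $2\psi-1$ on $[-2,2]^d$, gives constants $a,\kappa_0,\ell_0$ that depend only on $d$, and we may assume $\kappa_0\ell_0<1$. By scaling, $f$ satisfies Assumption \ref{as:reg} with $\ell=\ell_0\lambda$ and $\kappa=c\kappa_0B\lambda^{\nu-1}$. Thus $\varepsilon$ is a constant multiple of $\lambda^\nu$. The claim applies to a family of order $\lambda^{-d}$ disjoint balls of radius $\lambda$ outside $\Nb_\lambda(x_0)$.

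(b) Take $f(x)=cB(\frac12-x^{(1)})$ on $\X$, where $x^{(1)}$ is the first coordinate and $c\le c_2/2$ is small enough that $\|f\|\le B/2$. For $i\ge2$, consider the ball of radius $r_i=4^{-i}$ centred at $x_0+(2r_i,0,\dots,0)$. These balls are disjoint and lie outside $\Sat$. At their centres $|f|=2cBr_i\le c_2Br_i^\nu$, so the claim applies to each.

(c) The interior of $\X\setminus\Sat$ contains infinitely many disjoint closed balls, and each satisfies the claim for a large enough $B$.
\end{proof}

Thus the first bound in eq.~\eqref{eq:R} has the right order, the threshold $\nu>1$ cannot be lowered, and the arbitrarily slow growth of $\omega$ in Theorem \ref{th:robust} cannot be replaced by a constant.

\subsection{Double-objective 2D Test Function}

The benchmark of \cite{castor} is defined on $[-5,5]^2$ through the logarithms, which we take to be natural, of the Booth and Himmelblau polynomials
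\begin{equation}
p_B=(x+2y-7)^2+(2x+y-5)^2,\qquad p_H=(x^2+y-11)^2+(x+y^2-7)^2 .
\end{equation}
With boundaries included, its constraints read $e\le p_B\le e^3$ and $p_H\le e^3$. These polynomial margins satisfy Assumption \ref{as:smooth} for every $\nu$, given a large enough $B$. We verify (MF) by showing that the gradients of the active constraints and the normals of the active edges are linearly independent. The key fact is that $e$ and $e^3$ are transcendental.

A polynomial with rational coefficients has only algebraic critical values, in the plane or along an edge, and it has rational values at the corners. This settles all points with a single active constraint.

If two constraints are active, then $E=0$, where $E$ is either $p_H-p_B$ or $p_H-p_B^3$. Along an edge, $E$ is a non-zero rational polynomial in one variable. Its roots are algebraic, so $p_B$ cannot equal $e$ or $e^3$ there. In the interior, dependent gradients would require the Jacobian determinant of $(p_B,p_H)$ to vanish as well. Its part of highest degree is
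\[
-8(x^2-y^2)(4x^2+5xy+4y^2),
\]
whereas that of $E$ is $x^4+y^4$ or $-(5x^2+8xy+5y^2)^3$. Neither has a factor in common with it. The Jacobian and $E$ are therefore coprime and have finitely many common zeros, all algebraic, at which $p_B$ again misses its thresholds.

Theorem \ref{th:main} hence applies to this benchmark. The efficiency of b-CAPS is $1-O(1/T)$, and eq.~\eqref{eq:cover} holds for the whole region, including the segment missed in one of the runs of \cite{castor}.

\subsection{The ($B-L$)SSM and a 95 GeV Higgs Boson}

The search of \cite{castor} found no point that fits all three windows in eq.~\eqref{eq:exp}. Similar difficulties with the $\tau^+\tau^-$ excess have been seen in scans of models with Type-II Yukawa couplings \cite{bhw}, and Ref.~\cite{zhang} leaves this channel out of its $(B-L)$SSM fit. At leading order, the emptiness of the region can be established directly. By leading order we mean the mass matrix \eqref{eq:mass}, tree-level couplings to fermions and gauge bosons, and gluon fusion through top and bottom loops.

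\begin{proposition}\label{pr:phys}
At leading order, for $\tan\beta\ge1$, $90~{\rm GeV}\le m_{h'}\le100~{\rm GeV}$ and $m_A>m_{h'}$,
\begin{equation}\label{eq:sumrule}
\big|\sqrt{\mu_{\tau\tau}}-\sqrt{\mu_{bb}}\big|\le1.63\,\frac{m_{h'}\Lambda}{m_A^2-m_{h'}^2},\qquad \Lambda^2=4m_Z^2+\tilde g^2v^2+\delta .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathbf u$ be the unit eigenvector of $h'$ and put $\xi=\mathbf e^T\mathbf u$. Relative to the SM, the couplings of $h'$ to vector bosons, up-type quarks and down-type fermions are
\[
c_V=u_1\cos\beta+u_2\sin\beta,\qquad c_u=c_V-\xi\cot\beta,\qquad c_d=c_V+\xi\tan\beta .
\]
Projecting the eigenvalue equation on $\mathbf e$ gives $(m_A^2-m_{h'}^2)\xi=-\mathbf e^T\mathcal N\mathbf u$. From eq.~\eqref{eq:mass}, $\mathbf u^T\mathcal N\mathbf u\le m_{h'}^2$ and
\[
\mathbf e^T\mathcal N\mathbf e=\tfrac14(g_1^2+g_2^2+\tilde g^2)v^2\sin^22\beta+\delta\cos^2\beta\le\Lambda^2\cos^2\beta .
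\]
The Cauchy--Schwarz inequality for the positive semi-definite $\mathcal N$ then gives $|\xi|\le\zeta\cos\beta$, where $\zeta=m_{h'}\Lambda/(m_A^2-m_{h'}^2)$. Hence both $c_u$ and $c_d$ lie within $\zeta$ of $c_V$.

The gluon coupling is $c_g=(A_tc_u+A_bc_d)/(A_t+A_b)$. In our mass range, and for $m_b\le5$ GeV, the standard quark loop functions \cite{djouadi} obey $A_t\ge4/3$ and $|A_b|\le0.26$. Therefore
\[
|c_g-c_V|\le\frac{A_t+|A_b|}{A_t-|A_b|}\,\zeta\le1.5\,\zeta .
\]
The $b\bar b$ and $\tau^+\tau^-$ widths both scale as $c_d^2$, so their BRs differ from the SM values by a common factor $w$. The SM values add up to more than 0.85 \cite{djouadi}, so $w\le1/0.85$. Finally, $\mu_{bb}=wc_V^2$ and $\mu_{\tau\tau}=w|c_g|^2$, and $1.5/\sqrt{0.85}<1.63$.
\end{proof}

For $|\tilde g|\le0.5$ and $\delta\le(200~{\rm GeV})^2$, which is ample for a 125 GeV Higgs boson, one has $\Lambda\le300$ GeV. Throughout the search space of \cite{castor}, $m_A^2\ge2B_\mu\ge2\times10^5~{\rm GeV}^2$, so the right-hand side of eq.~\eqref{eq:sumrule} is below 0.26. Consequently,
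\begin{equation}
\mu_{bb}\le0.174\quad\Longrightarrow\quad\mu_{\tau\tau}<0.46,
\end{equation}
whereas eq.~\eqref{eq:exp} requires $\mu_{\tau\tau}\ge0.7$ at $1\sigma$. The two windows are thus incompatible whatever the $\gamma\gamma$ rate. Reaching both would need $m_A<360$ GeV, regardless of $g_{BL}$, $m_{A'}$ and the singlet VEVs. Sparticle loops and threshold corrections to the Yukawa couplings lie outside this derivation.

\section{Conclusions}\label{sec:concl}

We have introduced b-CAPS, a batched multi-objective active search whose sample efficiency and diversity are both guaranteed. For smooth, non-degenerate constraints it wastes a bounded number of calls and covers the entire satisfactory region to within a factor $2/\theta$ of the optimum. If the region is empty, it certifies this in finitely many calls. The order of the waste and the smoothness threshold are both sharp. Without a norm bound, and with failed evaluations away from $\Sat$, the waste can still be made to grow arbitrarily slowly, which is again the best possible. For the $(B-L)$SSM, eq.~\eqref{eq:sumrule} gives a leading-order reason for the null result of the three-channel scan.

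These results have limits. The constant $R$ can be exponentially large in $d$, as Theorem \ref{th:lower}(a) shows it must be for any exhaustive search. We therefore make no claim that b-CAPS outperforms b-CASTOR at a given budget of a few thousand calls, which only a numerical study could decide. We have also assumed noise-free outputs and exact optimisation of the surrogate. Lastly, we have verified our hypotheses for the test function but not for a full HEP-Stack, where an exclusion ratio can jump when the most sensitive channel changes. Extending the guarantees to such piecewise smooth constraints is a natural next step.

\appendix
\section{Auxiliary Proofs}

\subsection{Proof of Proposition \ref{pr:mf}}\label{app:mf}

Fix $x_0\in\Sat$ and the vector $v$ given by (MF). By continuity, there are an open neighbourhood $V$ of $x_0$ and numbers $\alpha\in(0,1)$ and $b,\tau_0>0$ with the following property. For $x\in V\cap\X$, $|w-v|\le\alpha$ and $0<\tau\le\tau_0$, the point $x+\tau w$ lies in $\X$, the margins that vanish at $x_0$ satisfy $f_j(x+\tau w)\ge f_j(x)+b\tau$, and the others satisfy $f_j(x+\tau w)\ge b\tau$. Hence
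\[
F(x+\tau w)\ge\min\{F(x),0\}+b\tau .
\]
For $\tau=t/2$ these points form a ball of radius $\alpha t/2$ inside $\Nb_t(x)$. Cover the compact set $\Sat$ by finitely many such $V$ and take the smallest of the values $a=\alpha/2$, $\kappa=b/2$ and $\ell=2\tau_0$. On the rest of $\X$, which is compact, $F\le-\gamma$ for some $\gamma>0$. Decreasing $\ell$ until $\kappa\ell<\gamma$ gives Assumption \ref{as:reg}.

For the second statement, apply Sard's theorem to each subset of the margins, restricted to each open face of $\X$, including its interior. There are finitely many such maps, so almost every vector of thresholds is a regular value of all of them. The active gradients and facet normals are then linearly independent at each point, which implies (MF). \qed

\subsection{Proof of Lemma \ref{le:local}}\label{app:local}

For non-integer $\nu$, the space $H^{\nu+d/2}(\mathbb R^d)$ embeds continuously in the H\"older space $C^\nu(\mathbb R^d)$ \cite{triebel}. So, if $\pi_z\varphi$ is the Taylor polynomial of $\varphi\in\W$ at $z$ of degree $\lfloor\nu\rfloor$,
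\begin{equation}\label{eq:taylor}
|\varphi(x)-\pi_z\varphi(x)|\le C_0\|\varphi\|\,|x-z|^\nu .
\end{equation}
By scaling and the equivalence of norms in finite dimension, there is $\Gamma\ge1$ such that all polynomials $\pi$ of this degree satisfy
\[
\max_{\Nb_{2b}(z)}|\nabla\pi|\le\frac{\Gamma}{2b}\max_{\Nb_b(z)}|\pi|\qquad\text{for all }z\text{ and }b>0 .
\]
Put $b=\Gamma r$ and $c_1=a/\Gamma$. Choose $p\in P$ within $r$ of $x$. Assumption \ref{as:reg} at $p$, with $t=b/a\le\ell$, gives a ball $\Nb_b(z)\subseteq\Sat$ with $|x-z|\le2b/a$.

Let $\|\varphi\|\le1$ and $\varphi=0$ on $\D$. Write $\pi=\pi_z\varphi$ and $M=\max_{\Nb_b(z)}|\pi|$. Since $h(P)\le r$, a point attaining $M$ is within $r$ of some $p'\in P$, and $p'\in\Nb_{2b}(z)$. Eq.~\eqref{eq:taylor} gives $|\pi(p')|\le C_0(2b)^\nu$, so
\[
M\le C_0(2b)^\nu+\frac{\Gamma r}{2b}M=C_0(2b)^\nu+\frac M2 .
\]
Thus $M\le2C_0(2b)^\nu$. The equivalence of norms also gives $|\pi|\le CM$ on $\Nb_{2b/a}(z)$. Therefore $|\varphi(x)|\le CM+C_0(2b/a)^\nu\le C_1r^\nu$, and eq.~\eqref{eq:power} completes the proof. \qed

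\subsection{Proof of Lemma \ref{le:count}}\label{app:count}

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of the kernel matrix of the points. Its trace is $n$ and its determinant is the product of the successive conditional variances, so $\prod_i\lambda_i\ge\eta^{2n}$.

Suppose that $N'$ balls of radius $r$ cover the points. Let $V\subset\W$ be spanned by the representers of all derivatives of order at most $\lfloor\nu\rfloor$ at their centres. Its dimension is at most $JN'$, where $J=\binom{d+\lfloor\nu\rfloor}{d}$. By eq.~\eqref{eq:taylor}, each $k(\cdot,x_i)$ is within $C_0r^\nu$ of $V$. The $\lambda_i$ are also the non-zero eigenvalues of the operator $\sum_ik(\cdot,x_i)\otimes k(\cdot,x_i)$, so their variational characterisation gives
\begin{equation}\label{eq:tail}
\sum_{i>JN'}\lambda_i\le\sum_{i=1}^n\dist\big(k(\cdot,x_i),V\big)^2\le nC_0^2r^{2\nu}.
\end{equation}

For the first bound, let $i\ge2J$ and cover $\X$ by $N'=\lfloor i/(2J)\rfloor$ balls of radius $Ci^{-1/d}$. The left-hand side of eq.~\eqref{eq:tail} is at least $i\lambda_i/2$, so $\lambda_i\le Cn\,i^{-1-2\nu/d}$. This also holds for $i<2J$, as $\lambda_i\le n$. Multiplying over $i$ and using $n!\ge(n/e)^n$, we find $\eta^2\le Cn^{-2\nu/d}$, as required.

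For the second, cover the given balls by $N'\le CN$ balls of radius $r$, where $C_0r^\nu=\eta/4$, and put $D=JN'$. If $n<2D$ there is nothing to prove. Otherwise, the inequality of arithmetic and geometric means, together with eq.~\eqref{eq:tail}, gives
\[
\eta^{2n}\le\Big(\frac nD\Big)^D\Big(\frac{n\,\eta^2/16}{n-D}\Big)^{n-D}\le2^n\Big(\frac{\eta^2}{8}\Big)^{n-D}.
\]
Hence $4^n\le(8/\eta^2)^D$, so $n\le CN\log(2/\eta)$. \qed

\end{document}
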